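\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title{Zero divisors of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $N\geq 3$ then every nonzero polynomial in the coordinates of $O_N^+$ or of $U_N^+$ has positive Fuglede--Kadison determinant, hence is injective on $L^2$. This settles the zero divisor case of the Atiyah conjecture for these quantum groups. We deduce that (1) a nonconstant polynomial has no eigenvalues, and its Brown measure is log-H\"older continuous (2) the same holds for the quantum automorphism group of $M_m(\C)$, $m\geq 3$ (3) if $n\geq 9$ is a square then a nonzero polynomial in the coordinates of $S_n^+$ has rank at least $1/n$.
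\end{abstract}

\maketitle

\section*{Introduction}

A nonzero polynomial on a connected compact Lie group vanishes only on a null set. A nonzero element of the group algebra of a free group $F$ is injective on $\ell^2(F)$, by a theorem of Linnell \cite{li}. Both statements say that a certain Hopf $*$-algebra has no zero divisors in the $L^2$ space of its Haar state. This property is the $1\times 1$ case of the Atiyah conjecture, which predicts that matrices over such algebras have integer von Neumann rank.

The same question makes sense for Wang's free quantum groups $O_N^+$ and $U_N^+$ \cite{wa}, where it is one of the motivations for computing the laws of special variables (see the survey \cite{survey}). As far as we know it has been answered only for such special variables, the basic result being the computation of the law of $u_{11}$ by Banica, Collins and Zinn-Justin \cite{bcz}. For coamenable quantum groups Kyed and Thom \cite{kt} reduce it to an algebraic question, but for $N\geq 3$ our quantum groups are not coamenable. For free variables the absence of atoms is due to Shlyakhtenko and Skoufranis \cite{ss}, and Mai, Speicher and Weber \cite{msw} extended it by using derivations. These methods rest on freeness or on maximal free entropy dimension. Neither is available here: $O_N^+$ has vanishing first $L^2$-Betti number \cite{ve} and its factor is strongly $1$-bounded \cite{bv}.

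In this paper we answer the question for all polynomials and all $N\geq 3$. If $a$ is a nonzero polynomial in the coordinates of $O_N^+$ or $U_N^+$ and their adjoints, we prove that
$$\det (a)\geq c>0$$
where $\det$ is the Fuglede--Kadison determinant and $c$ depends only on the terms of highest degree of $a$. In particular $a$ is injective. The Atiyah conjecture follows for matrices with one row or one column. We do not prove it for general matrices.

The proof goes as follows. By invariance of the Haar state, the law of $a$ is unchanged when the fundamental matrix $u$ is replaced by
$$\rho(u)\,r_z\,u\,r_z\,\rho'(u)$$
Here $r_z$ is a circle of scalar matrices and $\rho,\rho'$ take values in group algebras. This turns $a$ into a Laurent polynomial in $z$, whose determinant is at least that of its top coefficient. In the top coefficient, all that is left of the quantum group is a monomial in one or two fixed operators. The rest lies in the algebra of a product of free groups, and a theorem of Chirvasitu \cite{ch} allows us to make it nonzero.

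One application uses an idea from Banica's paper \cite{generic}. The category of corepresentations is generated by a few arrows, subject only to the universal Temperley--Lieb relations, so whatever can be expressed in it depends on the index and not on the realization. This carries the result from $O_m^+$ to the quantum permutation group $S_{m^2}^+$ (corollary 4.4). The similar description for $O_N^+$ and $U_N^+$ gives the notion of leading term (theorem 1.1). It lets us compute the law of the remaining operator from a different vector and in a different quantum group (lemma 3.1). The estimates by extreme coefficients are also borrowed: they go back to Arveson \cite{ar} and Herman \cite{he}, and the induction on supports to Higman \cite{hi}.

In section 1 we recall the corepresentation theory and construct the maps $\rho$. Section 2 contains two inequalities for determinants, and in section 3 we bound the determinant of the remaining operator. The main result and its consequences (1), (2), (3) are proved in section 4.

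\section{Corepresentations and models}

We fix $N\geq 3$ and set $V=\C^N$, with basis $e_1,\ldots,e_N$. Let $\A_u$ be the universal $*$-algebra generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $\bar u=(u_{ij}^*)$ are unitary. Let $\A_o$ be its quotient by the relation $u=\bar u$. We write $\A$ for either algebra, and speak of the unitary and orthogonal cases.

The comultiplication is $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. The Haar state $h$ is a faithful trace on $\A$, and
$$(h\otimes id)\Delta=(id\otimes h)\Delta=h(\cdot)1$$
See \cite{wa}, \cite{wo}. We denote by $M$ the von Neumann algebra generated by $\A$ on $L^2(h)$.

A word $\omega$ is a finite sequence of letters $\circ$ in the orthogonal case, and of letters $\circ,\bullet$ in the unitary case. Put $u^\circ=u$ and $u^\bullet=\bar u$. Let $u^\omega$ be the corresponding tensor product, which is a corepresentation on $V^{\otimes|\omega|}$. A cap is the contraction of two adjacent tensor factors by the bilinear form $\sum v_iw_i$. In the unitary case we require the two letters to be different. Let $H_\omega$ be the intersection of the kernels of the caps.

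\begin{theo}[\cite{b96}, \cite{b97}]
(i) The intertwiners between the $u^\omega$ are spanned by the compositions of caps and their adjoints, i.e.\ by noncrossing pairings.

(ii) The restrictions of the $u^\omega$ to the spaces $H_\omega$ form a complete list of pairwise inequivalent irreducible corepresentations.\hfill $\Box$
\end{theo}

By the Peter--Weyl theory of \cite{wo}, every $a\in\A$ is in a unique way a finite sum
$$a=\sum_\omega (Tr\otimes id)\big((T_\omega\otimes 1)u^\omega\big)$$
where $T_\omega$ is an operator on $H_\omega$, extended by $0$ on the orthogonal complement.

\begin{defi}
The degree of $a\neq 0$ is the largest length $d$ of a word with $T_\omega\neq 0$. The leading part of $a$ is the family $(T_\omega)_{|\omega|=d}$.
\end{defi}

In the orthogonal case let $K=O_N$, and let $L$ be the free product of $N$ copies of $\Z_2$. In the unitary case let $K=U_N$, and let $L$ be the free group of rank $N$. Denote by $s_1,\ldots,s_N$ the generators of $L$ and put $D=diag(s_1,\ldots,s_N)$.

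Each $g\in K$ defines a character $u\mapsto g$ of $\A$, and $u\mapsto D$ defines a $*$-morphism $\A\to\C[L]$. The images of $u^\omega$ are written
$$g^\omega,\qquad D^\omega=\sum_{w\in L}q_w\otimes w$$
The $q_w$ are mutually orthogonal projections with sum $1$. The next result says that $K$ and the dual of $L$ topologically generate the quantum group.

\begin{theo}[\cite{ch}]
An operator on $V^{\otimes|\omega|}$ which commutes with all the $g^\omega$ and all the $q_w$ belongs to $End(u^\omega)$.\hfill $\Box$
\end{theo}

\begin{defi}
A model is a $*$-morphism $\rho:\A\to\C[L^r]$ given by
$$\rho(u)=g_1D_1g_2D_2\ldots g_rD_r$$
where $r\geq 1$, $g_i\in K$, and $D_i$ is the copy of $D$ over the $i$-th factor of $L^r$.
\end{defi}

This morphism exists, being a convolution product of the preceding ones. We have
$$\rho(u^\omega)=\sum_{w\in L^r}E^\omega_w\otimes w,\qquad E_w^\omega=g_1^\omega q_{w_1}\ldots g_r^\omega q_{w_r}$$
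The operators $E_w^\omega$ will be called the coefficients of $\rho$.

We now choose unit vectors $\xi_\circ,\xi_\bullet$ and a circle $(r_z)_{|z|=1}$ in $K$.

In the orthogonal case $\xi_\circ=(e_1+ie_2)/\sqrt2$. The rotation $r_z$ multiplies $\xi_\circ$ by $z$ and $\bar\xi_\circ$ by $z^{-1}$, and fixes $e_3,\ldots,e_N$.

In the unitary case $\xi_\circ=e_1$, $\xi_\bullet=e_2$ and $r_z=diag(z,z^{-1},1,\ldots,1)$.

Let $\xi_\omega$ be the tensor product of these vectors along $\omega$. Every cap kills it, so $\xi_\omega\in H_\omega$. In both cases $r_z^\omega$ is a Laurent polynomial in $z$, and
\begin{equation}
r_z^\omega=z^{|\omega|}\,\xi_\omega\xi_\omega^*+\mbox{lower powers of $z$}
\end{equation}
Finally we put $x_\omega=\xi_\omega^*u^\omega\xi_\omega\in\A$. This is the product of the elements $x_\circ,x_\bullet$ along $\omega$.

\begin{lemm}
If $T$ is a nonzero operator on $H_\omega$, there are two models with coefficients $E$ and $E'$ such that $\xi_\omega^*E'TE\xi_\omega\neq 0$.
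\end{lemm}

\begin{proof}
Let $\E$ be the linear span of the coefficients of all the models. Since $\sum q_w=1$, this is the algebra generated by the $g^\omega$ and the $q_w$. It is a unital $*$-algebra, and by theorem 1.2 its commutant is $End(u^\omega)$. The projection onto $H_\omega$ is minimal in this commutant, so $\E$ acts irreducibly on $H_\omega$. Thus $\E\xi_\omega=H_\omega$, and $\xi_\omega^*\E T\E\xi_\omega\neq 0$. The result follows by linearity.
\end{proof}

\section{Extreme coefficients}

Let $P$ be a von Neumann algebra with a faithful normal tracial state. If $b\in P$ and $\mu$ is the law of $|b|$, the Fuglede--Kadison determinant of $b$ is
$$\det(b)=\exp\int\log t\,d\mu(t)\in[0,\infty)$$
It depends only on the moments of $b^*b$. If it is positive then $b$ is injective, hence has dense range. We need the following two facts.

- $\det(bc)=\det(b)\det(c)$ for all $b,c\in P$ (see \cite{fk}).

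- If $b(z)$ is a polynomial with coefficients in $P$, then $\log\det b(z)$ is subharmonic in $z$, or identically $-\infty$ (see \cite{br}).

Group algebras are always given their canonical trace.

\begin{lemm}
Let $b(z)=\sum_{k\leq d}b_kz^k$ be a Laurent polynomial with coefficients in $P$. If $\det b(z)=\delta$ whenever $|z|=1$, then $\delta\geq\det(b_d)$.
\end{lemm}

\begin{proof}
The polynomial $c(z)=z^db(1/z)$ has determinant $\delta$ on the unit circle, and $c(0)=b_d$. Apply the maximum principle to $\log\det c(z)$.
\end{proof}

\begin{lemm}
Let $\Gamma$ be a finite product of free groups, let $S\subset\Gamma$ be finite and nonempty, and let $b=\sum_{\gamma\in S}\gamma\otimes b_\gamma\in\C[\Gamma]\otimes P$. Then
$$\det(b)\geq\min_{\gamma\in S}\det(b_\gamma)$$
\end{lemm}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. After multiplying $b$ by a group element we may assume that $1\in S$.

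If $|S|\geq 2$, the subgroup $\Gamma_0$ generated by $S$ has a nontrivial image in some factor of $\Gamma$. This image is free, so there is a nonzero morphism $\varphi:\Gamma_0\to\Z$. It is not constant on $S$, because $S$ contains $1$ and generates $\Gamma_0$.

For $|z|=1$ the map $\gamma\mapsto z^{\varphi(\gamma)}\gamma$ is a trace-preserving $*$-automorphism of $\C[\Gamma_0]$. Hence
$$\sum_{\gamma\in S}z^{\varphi(\gamma)}\gamma\otimes b_\gamma$$
has the same determinant as $b$. Its top coefficient is the sum over a proper nonempty subset of $S$. We conclude by lemma 2.1 and the induction hypothesis.
\end{proof}

\section{The determinant of $x_\omega$}

We denote by $t$ the self-adjoint element $u_{11}$ of $\A_o$.

\begin{lemm}
In both cases $|x_\circ|$ has the same law as $|t|$. In the unitary case so does $|x_\bullet|$.
\end{lemm}

\begin{proof}
Let $\xi\in V$ be any unit vector and put $x=\xi^*u\xi$. Then $x^*=\bar\xi^*\bar u\bar\xi$, so
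$$h((x^*x)^k)=\|Q\zeta\|^2,\qquad\zeta=(\bar\xi\otimes\xi)^{\otimes k}$$
where $Q$ is the projection onto the fixed vectors of $(\bar u\otimes u)^{\otimes k}$.

A noncrossing pairing of $2k$ points always joins an odd position to an even one. By theorem 1.1 the range of $Q$ is therefore, in both cases, the span of all these pairings. For the same reason each pairing has scalar product $1$ with $\zeta$. Thus $Q\zeta$ depends neither on $\xi$ nor on the case.

This proves the assertion on $x_\circ$. It applies as well to $u_{22}=x_\bullet^*$, and $|x_\bullet|$ and $|x_\bullet^*|$ have the same law because $h$ is a trace.
\end{proof}

The law of $t$ was computed in \cite{bcz}. We need only an estimate near $0$, and we derive it directly from the Temperley--Lieb relations. Put
$$[0]=0,\qquad[1]=1,\qquad[k+1]=N[k]-[k-1],\qquad\sigma_k=[k]+[k+1]$$

\begin{lemm}
The law of $t$ is the spectral measure at $\delta_0$ of the operator $J$ on $\ell^2({\mathbf N})$ given by $J\delta_k=\alpha_k\delta_{k-1}+\alpha_{k+1}\delta_{k+1}$, where $\alpha_0=0$ and
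$$\alpha_k=\left(\frac1{N+2}\cdot\frac{\sigma_k-(-1)^k}{\sigma_k+(-1)^k}\right)^{1/2}\qquad(k\geq 1)$$
\end{lemm}

\begin{proof}
Let $p_k$ be the projection onto $H_\omega$, where $|\omega|=k$. Let $\eta=\sum e_i\otimes e_i$, and consider the intertwiner
$$C_k=(p_k\otimes id)(id\otimes\eta):V^{\otimes(k-1)}\to V^{\otimes(k+1)}$$
Wenzl's formula \cite{we} reads
\begin{equation}
p_k\otimes id=p_{k+1}+\frac{[k]}{[k+1]}C_kC_k^*\qquad(k\geq 1)
\end{equation}

Put $f_k=p_ke_1^{\otimes k}$. We claim that $(id\otimes e_1^*)f_k=\kappa_kf_{k-1}$, where
$$\kappa_1=1,\qquad\kappa_{k+1}=1-\frac{[k]}{[k+1]}\kappa_k$$
This is clear for $k=1$. If it holds for $k$, then $C_k^*(f_k\otimes e_1)=\kappa_kf_{k-1}$, and (2) gives
$$f_{k+1}=f_k\otimes e_1-\frac{[k]}{[k+1]}\kappa_kC_kf_{k-1}$$
Since $(id\otimes e_1^*)C_kf_{k-1}=p_k(f_{k-1}\otimes e_1)=f_k$, the claim holds for $k+1$.

Now let $P_k=f_k^*u^{\otimes k}f_k$. Then $P_0=1$ and $P_1=t$. For $k\geq 1$ we have $h(P_k)=0$, because $P_k$ is a coefficient of a nontrivial irreducible corepresentation. Multiply (2) by $u^{\otimes(k+1)}$ and take the diagonal coefficient at $f_k\otimes e_1$. This gives
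$$P_kt=P_{k+1}+\frac{[k]}{[k+1]}\kappa_k^2P_{k-1}$$
Thus the moments of $t$ are those of the Jacobi matrix with $\alpha_k^2=\kappa_k^2[k]/[k+1]$.

It remains to solve the recursion. From $\sigma_k+\sigma_{k+1}=(N+2)[k+1]$ we get
$$\kappa_k=\frac{\sigma_k-(-1)^k}{(N+2)[k]}$$
The identity $[k]^2+[k+1]^2-N[k][k+1]=1$ gives $\sigma_k^2-1=(N+2)[k][k+1]$, and the formula for $\alpha_k$ follows.
\end{proof}

\begin{prop}
$\det(x_\omega)\geq(17\sqrt N)^{-|\omega|}$ for every word $\omega$.
\end{prop}

\begin{proof}
By lemma 3.1 and multiplicativity it is enough to prove that $\det(t)\geq 1/(17\sqrt N)$. Lemma 3.2 shows that $\alpha_1=N^{-1/2}$ and that
$$\alpha_{2j}<(N+2)^{-1/2}<\alpha_{2j+1}$$
Define $y_0=\sqrt N$ and $y_j=-\alpha_{2j}y_{j-1}/\alpha_{2j+1}$. Then $|y_j|\leq\sqrt N$ and $|\alpha_{2j}y_{j-1}|\leq 1$. For $m\geq 1$ put
$$v=\sum_{j=0}^{m-1}\left(1-\frac jm\right)y_j\delta_{2j+1}$$
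A direct computation gives
$$Jv=\delta_0+\frac1m\sum_{j=1}^m\alpha_{2j}y_{j-1}\delta_{2j}$$
Thus $\|v\|\leq\sqrt{Nm}$ and $\|Jv-\delta_0\|\leq 1/\sqrt m$.

Let $\mu$ be the law of $t$. By applying the spectral projection of $J$ for $[-\varepsilon,\varepsilon]$ we get
$$\mu([-\varepsilon,\varepsilon])^{1/2}\leq\varepsilon\sqrt{Nm}+1/\sqrt m$$
If $s=\varepsilon\sqrt N\leq 1$ we can choose $m$ between $1/s$ and $2/s$. The right side is then at most $(1+\sqrt2)\sqrt s$. Hence for all $\varepsilon>0$
$$\mu([-\varepsilon,\varepsilon])\leq 6\sqrt N\,\varepsilon$$
So $|t|$ stochastically dominates the uniform law on $[0,1/(6\sqrt N)]$, and $\det(t)\geq 1/(6e\sqrt N)$.
\end{proof}

\section{The main result. Applications}

\begin{theo}
Let $N\geq 3$, and let $a$ be a nonzero element of $\A_o$ or $\A_u$. There is a constant $c>0$, depending only on the leading part of $a$, such that $\det(a)\geq c$.
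\end{theo}

\begin{proof}
Let $d$ be the degree of $a$. Choose a word of length $d$ with $T_\omega\neq 0$. Let $\rho:\A\to\C[L^r]$ and $\rho':\A\to\C[L^{r'}]$ be the models given by lemma 1.1 for this operator. We write $E^\omega_w$ and $F^\omega_{w'}$ for their coefficients.

I. For $|z|=1$ define a $*$-morphism
$$\Phi_z:\A\to\C[L^r]\otimes\A\otimes\C[L^{r'}],\qquad\Phi_z(u)=\rho(u)\,r_z\,u\,r_z\,\rho'(u)$$
It is the convolution product of $\rho$, the character $r_z$, the identity, $r_z$ again, and $\rho'$. By the left and right invariance of $h$ it preserves the traces. Thus $\det\Phi_z(a)=\det(a)$ for all $|z|=1$.

II. The element $\Phi_z(a)$ is a Laurent polynomial in $z$:
$$\Phi_z(a)=\sum_{\omega,w,w'}w\otimes(Tr\otimes id)\big(T_\omega E_w^\omega\,r_z^\omega\,u^\omega\,r_z^\omega\,F_{w'}^\omega\big)\otimes w'$$
By (1) a word $\omega$ contributes only powers $z^k$ with $k\leq 2|\omega|$, and the coefficient of $z^{2d}$ is
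$$b=\sum_{|\omega|=d}\ \sum_{w,w'}\lambda(\omega,w,w')\,w\otimes x_\omega\otimes w'$$
where
$$\lambda(\omega,w,w')=\xi_\omega^*F_{w'}^\omega T_\omega E_w^\omega\xi_\omega$$
Only finitely many of these numbers are nonzero, and by the choice of the models at least one is. Lemma 2.1 and I give $\det(a)\geq\det(b)$.

III. In the orthogonal case there is only one word of length $d$. If $\lambda(\omega,w,w')\neq 0$, each component of $(w,w')$ is a product of $d$ generators of $L$. The elements of even length of $L$ form a free group, with basis $s_1s_2,\ldots,s_1s_N$. So after multiplication by the element $(s_1^d,\ldots,s_1^d)$ of $L^{r+r'}$, the support of $b$ lies in a product of free groups.

In the unitary case $L^{r+r'}$ is itself a product of free groups. The operator $E_w^\omega$ ends with $q_{w_r}$. This projection kills $\xi_\omega$ unless $w_r$ is the element obtained from $\omega$ by substituting $s_1$ for $\circ$ and $s_2^{-1}$ for $\bullet$. Different words give different elements of $L$. So for each pair $(w,w')$ there is at most one $\omega$ with $\lambda(\omega,w,w')\neq 0$.

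In both cases, then, lemma 2.2 applies to $b$, and each nonzero coefficient of $b$ has the form $\lambda(\omega,w,w')x_\omega$. Let $\lambda_0$ be the smallest modulus of a nonzero $\lambda(\omega,w,w')$. Proposition 3.1 gives
$$\det(a)\geq\det(b)\geq\lambda_0\,(17\sqrt N)^{-d}$$
The right side is positive, and was obtained from the leading part of $a$ alone.
\end{proof}

The rank of a matrix over $M$ is the von Neumann dimension of the closure of its range.

\begin{coro}
Every nonzero $a\in\A$ is injective on $L^2(h)$ and has dense range. Every nonzero matrix over $\A$ has rank at least $1$, and the rank is exactly $1$ if the matrix has one row or one column.
\end{coro}

\begin{proof}
The first assertion holds because $\det(a)>0$. The rank of a matrix is at least the rank of each entry, and at most the number of rows or of columns.
\end{proof}

The Brown measure of $a\in M$ is the probability measure $\nu$ on the spectrum of $a$ characterized by
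$$\log\det(a-\lambda)=\int\log|s-\lambda|\,d\nu(s)\qquad(\lambda\in\C)$$
If $a$ is normal it is the usual law of $a$. See \cite{br}.

\begin{coro}
Let $a\in\A$ be nonconstant, with Brown measure $\nu$. Then $a$ has no eigenvalues. There is a constant $C$ such that
$$\nu(B)\leq\frac C{\log(1/\varepsilon)}$$
for every disc $B$ of radius $\varepsilon<1$, and
$$\iint\log|s-\lambda|\,d\nu(s)\,d\nu(\lambda)>-\infty$$
In particular a nonconstant self-adjoint polynomial has a law without atoms and finite free entropy.
\end{coro}

\begin{proof}
All the elements $a-\lambda$ have the same leading part, so theorem 4.1 gives $\det(a-\lambda)\geq c$ for all $\lambda$, with a single $c>0$. This proves the first assertion. Integrating $\log\det(a-\lambda)$ against $\nu$ proves the finiteness of the double integral.

The estimate on discs follows by the argument of Craig and Simon \cite{cs}. If $B$ has center $\lambda$ and meets the spectrum, then $|s-\lambda|\leq 2\|a\|+1$ on the spectrum. Hence
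$$\log c\leq\int\log|s-\lambda|\,d\nu(s)\leq\nu(B)\log\varepsilon+\log(2\|a\|+1)$$
which is the required bound.
\end{proof}

\begin{coro}
If $m\geq 3$, every nonzero element of the Hopf $*$-algebra of the quantum automorphism group of $M_m(\C)$ has positive determinant. The conclusions of corollaries 4.1 and 4.2 hold for this algebra.
\end{coro}

\begin{proof}
By corollary 4.1 in \cite{generic} it is a Hopf $*$-subalgebra of $\A_o$, with $N=m$. Its Haar state is the restriction of $h$.
\end{proof}

The Hopf $*$-algebra $\A_s$ of $S_n^+$ is generated by projections $v_{pq}$ which sum to $1$ along each row and each column of an $n\times n$ matrix $v$. These projections have trace $1/n$, and they are zero divisors. The next result says that when $n$ is a square they have no smaller pieces cut out by polynomials.

The embedding used in the proof is a form of the known relation between $S_{m^2}^+$ and $O_m^+$, see \cite{bbc}, \cite{behy}. We include the verification.

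\begin{coro}
Let $n=m^2$ with $m\geq 3$. For any $a\in\A_s$ and any $p,q$, either $av_{pq}=0$ or $a$ is injective on the range of $v_{pq}$. In particular every nonzero element of $\A_s$ has rank at least $1/n$, and this bound is attained.
\end{coro}

\begin{proof}
We use $\A_o$ with $N=m$. Let $W_1,\ldots,W_n$ be unitary $m\times m$ matrices with $Tr(W_p^*W_q)=m\delta_{pq}$, for instance the Weyl matrices. List the entries of $m^{-1/2}W_puW_q^*$ as a column $\theta_{pq}\in\A_o^n$. Then
\begin{equation}
\theta_{pq}^*\theta_{p'q'}=\frac1m\sum_{i,i',j,j'}(W_p^*W_{p'})_{ii'}\,u_{ij}u_{i'j'}\,\overline{(W_q^*W_{q'})_{jj'}}
\end{equation}
Since $u$ is orthogonal, this equals $\delta_{qq'}$ if $p=p'$, and $\delta_{pp'}$ if $q=q'$. An isometry in $M_n(M)$ is unitary. So the projections $\theta_{pq}\theta_{pq}^*$ sum to $1$ along rows and columns, and we get a $*$-morphism
$$\Psi:\A_s\to M_n(\A_o),\qquad v_{pq}\mapsto\theta_{pq}\theta_{pq}^*$$

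I. We show that $(tr\otimes h)\Psi$ is the Haar state of $\A_s$, where $tr$ is the normalized trace. For multi-indices $p,q$ of length $k$ put
$$\Lambda_{pq}=(tr\otimes h)\Psi(v_{p_1q_1}\ldots v_{p_kq_k})$$
By traciality $\Lambda_{pq}$ is $1/n$ times the value of $h$ on a cyclic product of $k$ elements of the form (3).

Put $X_i=W_{p_i}^*W_{p_{i+1}}$, with $p_{k+1}=p_1$. By theorem 1.1, for fixed $q$ the function $p\mapsto\Lambda_{pq}$ is a linear combination of the values of noncrossing pairings on $X_1\otimes\ldots\otimes X_k$. These values are the products
$$\prod_{B\in\pi}Tr\Big(\prod_{i\in B}X_i\Big)$$
where $\pi$ is a noncrossing partition of $\{1,\ldots,k\}$.

A block which is an interval $\{i,\ldots,j\}$ contributes $m\delta_{p_ip_{j+1}}$, and deleting it leaves an expression of the same form. By induction the product is a constant times the indicator that $p$ is constant on the blocks of a noncrossing partition, the Kreweras complement of $\pi$. By section 3 of \cite{generic} these indicators span the fixed vectors of $v^{\otimes k}$.

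Let $Q$ be the projection onto these fixed vectors. We have just shown that $Q\Lambda=\Lambda$. On the other hand $(Q\otimes 1)v^{\otimes k}=Q\otimes 1$ gives $Q\Lambda=Q$. Thus $\Lambda=Q$, which is the matrix of moments of the Haar state.

II. By I the map $\Psi$ extends to an embedding of von Neumann algebras. If $av_{pq}\neq 0$, the column $\Psi(a)\theta_{pq}$ has a nonzero entry, so it is injective by corollary 4.1. The right support of
$$\Psi(av_{pq})=(\Psi(a)\theta_{pq})\theta_{pq}^*$$
is therefore $\theta_{pq}\theta_{pq}^*=\Psi(v_{pq})$. This proves the first assertion.

Finally, if $a\neq 0$ then $av_{1q}\neq 0$ for some $q$, so $a$ has rank at least $1/n$. The generators have rank exactly $1/n$.
\end{proof}

\end{document}
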